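\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[left=2.5cm,right=2.5cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\newcommand{\id}{\,\mathrm{d}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

\title[Intersection Volumes and Isoperimetry in Damek--Ricci Spaces]{Intersection Volumes and Isoperimetry of Sphere-like Hypersurfaces in Damek--Ricci Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
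Csik\'os and Horv\'ath continued the geodesic spheres of a Damek--Ricci space analytically past the horospheres, and proved that the resulting overinflated spheres are isoparametric. We strengthen their theorem in two directions. First, it is a special case of a theorem on two centers: the volume of the intersection of any two balls, horoballs or overinflated balls is determined by their sizes and one distance-like invariant. We compute this volume and prove a converse, which answers a question of Csik\'os and Horv\'ath. Second, we decide when an overinflated sphere minimizes area under compact volume preserving perturbations. If $\dim\mathfrak v=n\geq1$ and $\dim\mathfrak z=m\geq 3$, this happens exactly when its tube radius $r$ satisfies $\tanh(r/2)\geq\max\{m/(m+n),\,2\sqrt m/(m+n+1)\}$. For $m=1,2$, we give an exact criterion involving an ordinary differential equation.
\end{abstract}
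\maketitle

\section{Introduction}
An isoparametric hypersurface of a Riemannian manifold is one that has constant mean curvature together with all sufficiently close equidistant hypersurfaces. By a theorem of E.~T.~Copson and H.~S.~Ruse \cite{CR}, small geodesic spheres have this property exactly when the manifold is locally harmonic. Flat and rank one symmetric spaces are harmonic, and E.~Damek and F.~Ricci \cite{DR} discovered non-symmetric examples among solvable Lie groups. The geometry of these spaces is described by J.~Berndt, F.~Tricerri, and L.~Vanhecke \cite{BTV}.

Although a non-symmetric Damek--Ricci space has few isometries, it has many isoparametric hypersurfaces. J.~C.~D\'iaz-Ramos and M.~Dom\'inguez-V\'azquez \cite{DD} found them among the tubes about subgroups. B.~Csik\'os and M.~Horv\'ath \cite{CH1} wrote the spheres centered at $x_0$ as level sets of a function $D_{x_0}$ that is still defined when $x_0$ leaves the half-space model. Their main theorem \cite[Theorem 6.1]{CH1} says that $D_{x_0}$ is isoparametric for every $x_0$. For $x_0$ beyond the ideal boundary, its regular level sets are called overinflated spheres. They are tubes about a minimal submanifold, the focal variety. The same authors \cite{CH2} later classified the isoparametric functions which, like $D_{x_0}$, are quotients of a polynomial by the height coordinate $t$.

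Geodesic spheres of harmonic manifolds also have a property involving two centers. Z.~I.~Szab\'o \cite{Sz} showed that the volume common to two small balls is a function of the two radii and the distance of the centers. Csik\'os and Horv\'ath \cite{CH3,CH4} proved that no other manifolds have this property. Intersections of horospheres were studied by S.~Kim and J.~H.~Park \cite{KP}, and the following problem was raised in the introduction of \cite{CH1}.

\begin{question}\label{Q1}
Do Szab\'o's theorem and its converse have counterparts for overinflated spheres?
\end{question}

Constancy of the mean curvature means that a hypersurface is a critical point of the area under a volume constraint. This suggests another way to strengthen the theorem of \cite{CH1}.

\begin{question}\label{Q2}
Which overinflated spheres minimize the area under a volume constraint?
\end{question}

The isoperimetric problem for geodesic balls in the symmetric case is treated by D.~Kalaj \cite{Ka}, and Z.~Wang \cite[Proposition 7.2]{ZW} found stable tubes in real hyperbolic spaces. We know of no earlier result on Question \ref{Q2} itself.

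This paper answers both questions. Sections \ref{sec:DR} and \ref{sec:inv} fix the notation and introduce an invariant $K$ of two sphere-like functions, which replaces the distance of the centers. In Section \ref{sec:two}, we prove Theorem \ref{thm:two}, which extends Szab\'o's theorem to all pairs of balls, horoballs and overinflated balls, including those with center at infinity, and gives a formula for the volume. When one of the two bodies is a geodesic ball of radius tending to $0$, we recover the main theorem of \cite{CH1}. Section \ref{sec:ext} shows that one of the functions may be replaced by any of the further examples of \cite{DD,CH2}, and that in a non-symmetric space there is no such theorem for three centers, not even for collinear ones. Section \ref{sec:conv} contains a converse valid in every Riemannian manifold. In this converse, one of the two bodies is a small geodesic ball; we do not know whether pairs of horoballs alone characterize harmonicity.

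Sections \ref{sec:stab} and \ref{sec:iso} deal with Question \ref{Q2} for the level sets of the functions $D_{x_0}$. We show that the focal variety is area-minimizing, find all stable tubes, and determine the minimizing ones in Theorem \ref{thm:iso}. If $\dim\mathfrak z\geq4$, a tube is minimizing precisely when its mean curvature does not exceed that of the horospheres. If $\dim\mathfrak z=3$, it is minimizing precisely when it is stable. For $\dim\mathfrak z\in\{1,2\}$, there is a range of radii in which our criterion requires solving a first order differential equation, and we have not brought it into closed form. The proof uses subcalibrations, as in the treatment of the Simons cone by G.~De Philippis and E.~Paolini \cite{DP}.

\section{Damek--Ricci spaces\label{sec:DR}}
We follow the conventions of \cite{CH1}. Let $\mathfrak v$ and $\mathfrak z$ be Euclidean spaces of dimension $n$ and $m$, and let $Z\mapsto J_Z$ be a linear map from $\mathfrak z$ to the skew-adjoint operators of $\mathfrak v$ with $J_Z^2=-\|Z\|^2\mathrm{Id}$. The bracket $[U,V]\in\mathfrak z$ of $U,V\in\mathfrak v$ is defined by $\langle[U,V],Z\rangle=\langle J_ZU,V\rangle$. We assume $m,n\geq1$, which excludes only the real hyperbolic spaces, and set $Q=m+n/2$. For an orthonormal basis $F_1,\dots,F_m$ of $\mathfrak z$, the vectors $U,J_{F_1}U,\dots,J_{F_m}U$ are orthogonal and have length $\|U\|$. In particular, $n\geq m+1$.

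The Damek--Ricci space $S$ is the half-space $t>0$ of $\mathfrak s=\mathfrak v\oplus\mathfrak z\oplus\mathbb R$ with the multiplication
\[
(V_1,Z_1,t_1)(V_2,Z_2,t_2)=\left(V_1+\sqrt{t_1}V_2,\,Z_1+t_1Z_2+\tfrac12\sqrt{t_1}[V_1,V_2],\,t_1t_2\right)
\]
and the left invariant metric which is the Euclidean one at $e=(0,0,1)$. The same formula defines an action of $S$ on $\mathfrak s$. The volume element is $t^{-Q-1}\id x$, where $\id x=\id V\id Z\id t$. For $x_0=(V_0,Z_0,t_0)\in\mathfrak s$, put
\[
D_{x_0}(V,Z,t)=\frac1t\left(\left(t+t_0+\tfrac14\|V-V_0\|^2\right)^2+\left\|Z-Z_0+\tfrac12[V,V_0]\right\|^2\right).
\]
Then, by \cite[Sections 6 and 7]{CH1},
\begin{equation}\label{eq:dist}
D_{x_0}(x)=4t_0\cosh^2\big(d(x,x_0)/2\big)\ \text{ if }t_0>0,\qquad D_{gx_0}(gx)=t(g)D_{x_0}(x)\ \text{ for }g\in S.
\end{equation}

\section{Sphere-like functions and their invariants\label{sec:inv}}
For $U\in\mathfrak v$, define $L_U\colon\mathfrak v\to\mathbb R\oplus\mathfrak z$ by $L_UV=\frac12(-\langle V,U\rangle,[V,U])$. The rows of $L_U$ are $-U/2$ and $-J_{F_j}U/2$, so
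\begin{equation}\label{eq:LL}
L_UL_U^*=\tfrac14\|U\|^2\,\mathrm{Id}.
\end{equation}
Let $\mathcal E$ be the linear space of the maps $\zeta\colon\mathfrak s\to\mathbb R\oplus\mathfrak z$ of the form
\[
\zeta(V,Z,t)=\alpha\left(t+\tfrac14\|V\|^2,Z\right)+L_UV+(\gamma,X),\qquad \alpha,\gamma\in\mathbb R,\ U\in\mathfrak v,\ X\in\mathfrak z,
\]
and set $\kappa=\alpha\gamma-\frac14\|U\|^2$.

\begin{definition}
A \emph{sphere-like function} is a function $f=\|\zeta\|^2/t$ on $S$ with $0\neq\zeta\in\mathcal E$. The sets $\{f<c\}$, $c>0$, are called \emph{generalized balls}.
\end{definition}

If $\alpha\neq0$, then $f=\alpha^2D_{x_0}$ for $x_0=(U/\alpha,-X/\alpha,\kappa/\alpha^2)$. For $\alpha=0$, we get the positive multiples of the limit functions $D^\eta_\circledast$ of \cite[Section 8]{CH1}. If $\kappa>0$, then $f=4\kappa\cosh^2(r/2)$, where $r$ is the distance from $x_0$. If $\kappa=0$, then $f$ is positive and its sublevel sets are horoballs. If $\kappa<0$, then $f=-4\kappa\sinh^2(r/2)$, where $r$ is the distance from the focal variety $f^{-1}(0)$, see \cite[Section 12]{CH1}.

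For $\zeta_0,\zeta_1\in\mathcal E$, whose parameters we distinguish by indices, define
\[
\beta=\left(\alpha_0\gamma_1+\alpha_1\gamma_0,\ \alpha_0X_1-\alpha_1X_0\right)+L_{U_1}U_0,\qquad K=\|\beta\|^2,\qquad\delta=K-4\kappa_0\kappa_1.
\]
If $\alpha_0=1$, so that $f_0=D_{x_0}$, then $\beta=\zeta_1(x_0)$. Thus $K$ is the value of the polynomial $tf_1$ at $x_0$. If $\alpha_0=\alpha_1=0$, then \eqref{eq:LL} gives $\delta\leq0$, with equality when $n=m+1$.

\begin{lemma}\label{lem:rot}
The polynomial $\|\zeta_0\|^2+\|\zeta_1\|^2$ and the numbers $\kappa_0+\kappa_1$ and $\delta$ do not change if the pair $(\zeta_0,\zeta_1)$ is transformed by a matrix in $\mathrm{SO}(2)$.
\end{lemma}
\begin{proof}
This is clear for the polynomial. The expression $\beta$ is bilinear in $\zeta_0,\zeta_1$. Its real component is the symmetric form belonging to the quadratic form $2\kappa$, and its $\mathfrak z$-component $\beta_{\mathfrak z}$ is skew-symmetric, hence invariant. The Gram matrix of $\zeta_0,\zeta_1$ with respect to the real component has trace $2(\kappa_0+\kappa_1)$ and determinant $\|\beta_{\mathfrak z}\|^2-\delta$.
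\end{proof}

\section{The volume of the intersection of two generalized balls\label{sec:two}}
Denote by $\omega_j$ the volume of the $j$-dimensional unit sphere. The symbol $y_+^\lambda$ stands for $y^\lambda$ if $y>0$ and for $0$ otherwise.

\begin{theorem}\label{thm:two}
For any two sphere-like functions $f_0,f_1$ and any $c_0,c_1>0$, the finite or infinite volume of $\{f_0<c_0\}\cap\{f_1<c_1\}$ depends only on $c_0,c_1,\kappa_0,\kappa_1,K$ and the dimensions $m,n$. If $\delta>0$, it equals
\begin{equation}\label{eq:formula}
\frac{2^n\omega_{n-1}}{\omega_m\,\delta^{(m+n-1)/2}}\iint\left(\sqrt K\langle a_0,a_1\rangle-\kappa_1\|a_0\|^2-\kappa_0\|a_1\|^2-\delta\right)_+^{n/2-1}\id a_0\id a_1,
\end{equation}
where $a_i$ runs over the ball $\|a_i\|^2<c_i$ of $\mathbb R^{m+1}$.
\end{theorem}

The idea of the proof is to integrate over both half-spaces of $\mathfrak s$, where the integral is elementary, and to separate the contribution of $S$ afterwards. For a polynomial $P\geq0$ on $\mathfrak s$, call $\sigma\in\mathbb R$ \emph{admissible} if $P-\sigma t>0$ on $\mathfrak s$ and
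\[
I_P(\sigma)=\int_{\mathfrak s}(P-\sigma t)^{-Q-1}\id x<\infty.
\]

\begin{lemma}\label{lem:unique}
If an open interval consists of admissible numbers, then $\int_Se^{-P/t}\id\!\vol$ is finite and is determined by the restriction of $I_P$ to this interval.
\end{lemma}
\begin{proof}
Fix $\sigma_0$ in the interval and put $y=t/(P-\sigma_0t)$. The identity $P-\sigma t=(P-\sigma_0t)(1-(\sigma-\sigma_0)y)$ shows that $y$ is bounded. The image $\nu$ of the measure $(P-\sigma_0t)^{-Q-1}\id x$ under $y$ is therefore finite and compactly supported, and
\[
I_P(\sigma)=\int\big(1-(\sigma-\sigma_0)y\big)^{-Q-1}\id\nu(y).
\]
The derivatives of $I_P$ at $\sigma_0$ give all moments of $\nu$, hence they determine $\nu$. Finally,
\[
\int_Se^{-P/t}\id\!\vol=\int_{y>0}e^{-\sigma_0-1/y}\,y^{-Q-1}\id\nu(y).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:integral}
Let $P=\|\zeta_0\|^2+\|\zeta_1\|^2$, where $\zeta_0,\zeta_1\in\mathcal E$ and $(\alpha_0,\alpha_1)\neq(0,0)$, and put
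\[
p(\sigma)=K+(\kappa_0-\sigma/4)(\sigma-4\kappa_1)=\delta+(\kappa_0+\kappa_1)\sigma-\sigma^2/4.
\]
Assume either that $\sigma>0$ and $p(\sigma)>0$, or that $n=m+1$, $\delta<0$, and $\sigma<0$ is sufficiently close to $0$. Then $\sigma$ is admissible, and with a constant $C>0$ depending only on $m$ and $n$,
\begin{equation}\label{eq:I}
I_P(\sigma)=C\,|\sigma/4|^{-n/2}\,|p(\sigma)|^{-(m+1)/2}.
\end{equation}
\end{lemma}
\begin{proof}
By Lemma \ref{lem:rot}, we may assume $\alpha_1=0$ and $\alpha=\alpha_0>0$. Then $L=L_{U_1}$ satisfies $LL^*=-\kappa_1\mathrm{Id}$. In particular, $\kappa_1\leq0$, and $\kappa_1<0$ if $\delta<0$. The functions $W=V-U_0/\alpha$ and $w=(w_{\mathbb R},w_{\mathfrak z})=\zeta_0$ form a global coordinate system on $\mathfrak s$, in which
\begin{equation}\label{eq:coord}
\id x=\alpha^{-m-1}\id W\id w,\qquad t=\frac{w_{\mathbb R}}{\alpha}-\frac{\kappa_0}{\alpha^2}-\frac{\|W\|^2}4,\qquad\zeta_1=LW+\frac\beta\alpha.
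\end{equation}
Thus the quartic polynomial $P-\sigma t$ becomes the quadratic polynomial
\[
\|w\|^2-\frac{\sigma}{\alpha}w_{\mathbb R}+\Big\|LW+\frac\beta\alpha\Big\|^2+\frac\sigma4\|W\|^2+\frac{\sigma\kappa_0}{\alpha^2}.
\]
Its quadratic part has the eigenvalues $1$, $\sigma/4-\kappa_1$ and $\sigma/4$, with multiplicities $m+1$, $m+1$ and $n-m-1$. It is positive definite under either assumption. The minimum of the polynomial is
\[
M=\frac1{\alpha^2}\left(\frac{\sigma K}{\sigma-4\kappa_1}+\sigma\kappa_0-\frac{\sigma^2}4\right)=\frac{\sigma\,p(\sigma)}{\alpha^2(\sigma-4\kappa_1)}>0.
\]
As $2(Q+1)-\dim\mathfrak s=m+1$, an affine substitution gives
\[
I_P(\sigma)=C\,\alpha^{-m-1}(\sigma/4-\kappa_1)^{-(m+1)/2}\,|\sigma/4|^{-(n-m-1)/2}M^{-(m+1)/2},
\]
where $C=\int_{\mathfrak s}(1+\|x\|^2)^{-Q-1}\id x$. This is \eqref{eq:I}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
We distinguish three cases, which are defined in terms of the invariants.

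\noindent\textbf{Case (i):} $\delta>0$, or $\delta<0$ and $n=m+1$. Then $(\alpha_0,\alpha_1)\neq(0,0)$. For $\lambda_0,\lambda_1>0$, the pair $\lambda_0f_0,\lambda_1f_1$ has the invariants $\lambda_0\kappa_0$, $\lambda_1\kappa_1$, $\lambda_0\lambda_1K$. By Lemmas \ref{lem:unique} and \ref{lem:integral}, the integral $\int_Se^{-\lambda_0f_0-\lambda_1f_1}\id\!\vol$ is finite and is determined by these numbers. By the uniqueness theorem for the Laplace transform, $\kappa_0,\kappa_1,K$ determine the image of the volume measure under $(f_0,f_1)$.

It is therefore enough to check \eqref{eq:formula} for one pair with the given invariants. If $\delta>0$, there is a real factorization
\[
\kappa_0x^2+\sqrt Kxy+\kappa_1y^2=(\alpha_0x+\alpha_1y)(\gamma_0x+\gamma_1y),\qquad(\alpha_0\gamma_1-\alpha_1\gamma_0)^2=\delta.
\]
Take the pair with these parameters and with $U_i=0$, $X_i=0$. Then $f_i=\|a_i\|^2$, where
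\[
a_i=\alpha_i\xi+\gamma_i\eta,\qquad\xi=t^{-1/2}\left(t+\tfrac14\|V\|^2,Z\right),\qquad\eta=t^{-1/2}(1,0).
\]
Put $u=\|V\|^2/(4t)=\langle\xi,\eta\rangle-1$. After integration over the direction of $V$, the volume element becomes
\[
2^{n-1}\omega_{n-1}u_+^{n/2-1}t^{-m-1}\id u\id Z\id t=2^n\omega_{n-1}u_+^{n/2-1}\id\xi\,\|\eta\|^m\id\|\eta\|.
\]
The quantities $u,f_0,f_1$ are invariant under simultaneous rotations of $\xi$ and $\eta$. Hence we may let $\eta$ run over $\mathbb R^{m+1}$ and replace $\|\eta\|^m\id\|\eta\|$ by $\id\eta/\omega_m$. Now \eqref{eq:formula} follows from
\[
\id\xi\id\eta=\delta^{-(m+1)/2}\id a_0\id a_1,\qquad\delta\langle\xi,\eta\rangle=\sqrt K\langle a_0,a_1\rangle-\kappa_1\|a_0\|^2-\kappa_0\|a_1\|^2.
\]

\noindent\textbf{Case (ii):} $\delta\leq0$ and one of the numbers $\kappa_i$, say $\kappa_0$, is positive. Then $\kappa_1\geq0$, the center $x_0$ of $f_0$ lies in $S$, and $\delta=\kappa_0(f_1(x_0)-4\kappa_1)$. This can be non-positive only if $\kappa_1>0$ and $f_1$ is also centered at $x_0$. For concentric geodesic balls, the statement is obvious.

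\noindent\textbf{Case (iii):} $\kappa_0,\kappa_1,\delta\leq0$, and $\delta=0$ if $n=m+1$. We show that $\{f_0+f_1<c\}$ has infinite volume for all $c>0$. If $\alpha_0=\alpha_1=0$, this open set is non-empty and invariant under translations in $Z$, and we are done.

Otherwise, rotate the pair as in Lemma \ref{lem:integral}, which preserves $f_0+f_1$, $\delta$ and $\kappa_0+\kappa_1$. We claim that $\zeta_0$ and $\zeta_1$ have a common zero $x_*$ with $t=0$. If now $\kappa_1<0$, then by \eqref{eq:coord} the common zeros are parameterized by the component $W'\in\ker L$ of $W$, and have height
\begin{equation}\label{eq:height}
t=\frac{\delta}{4\alpha^2\kappa_1}-\frac{\|W'\|^2}4.
\end{equation}
This vanishes for some $W'$, since $\dim\ker L=n-m-1$. If $\kappa_1=0$, then $L=0$ and $K=\delta=0$, so $\zeta_1=0$. In this case $\kappa_0\leq0$, and we take $w=0$ and $\|W\|^2=-4\kappa_0/\alpha^2$.

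Near $x_*$, we have $t(f_0+f_1)=O(\|x-x_*\|^2)$. Thus $\{f_0+f_1<c\}$ contains a Euclidean ball tangent to the hyperplane $t=0$. The volume of such a ball is infinite, because $t^{(m+n)/2}t^{-Q-1}$ is not integrable at $0$.
\end{proof}

\begin{corollary}\label{cor:tubes}
Suppose that the focal varieties of two sphere-like functions with negative $\kappa$ are at distance $d>0$. Then the volume of the intersection of the solid tubes of radii $r_0,r_1$ about them depends only on $r_0$, $r_1$ and $d$. It is given by \eqref{eq:formula} with $\kappa_i=-1$, $c_i=4\sinh^2(r_i/2)$, and $K=4\cosh^2(d/2)$.
\end{corollary}
\begin{proof}
Normalize the functions by $\kappa_i=-1$. If $\delta\leq0$, then either Case (iii) applies, or the focal varieties meet by \eqref{eq:height}. In both cases $d=0$. Hence $K=4\cosh^2(d'/2)$ for some $d'>0$. Write $S_i=\sinh(r_i/2)$. The supremum of the expression in parentheses in \eqref{eq:formula} is
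\[
4(1+S_0^2)(1+S_1^2)-4\big(\cosh(d'/2)-S_0S_1\big)^2,
\]
which is positive if and only if $d'<r_0+r_1$. Since the open tubes meet if and only if $d<r_0+r_1$, we have $d'=d$.
\end{proof}

\begin{rem}
Let $f$ be sphere-like and $x\in S$. For $f_0=D_x/t(x)$ and $f_1=f$, we have $\kappa_0=1$ and $K=f(x)$. By Theorem \ref{thm:two}, the averages of $f$ and $f^2$ over the geodesic ball $B(x,\varepsilon)$ depend on $x$ only through $f(x)$. Their coefficients of $\varepsilon^2$ show that $\Delta f$ and $\|\nabla f\|^2=\frac12\Delta(f^2)-f\Delta f$ are functions of $f$. In this way, Theorem \ref{thm:two} contains the isoparametricity theorem of \cite{CH1}, which was not used in its proof. For two geodesic balls, \eqref{eq:formula} is an integrated form of the kernel in the product formula of M.~Flensted-Jensen and T.~Koornwinder \cite{FK}.
\end{rem}

\section{Other isoparametric functions and three centers\label{sec:ext}}
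By \cite[Main Theorem 3.1]{CH2}, if $G$ is a polynomial not divisible by $t$, and $G/t$ is isoparametric and is not a function of $t$ alone, then up to a multiplicative and an additive constant, $G/t$ is one of the following functions.
\begin{enumerate}[label=(\alph*)]
\item $F=\|\Pi(V-V_1)\|^2/t$, where $V_1\in\mathfrak v$ and $\Pi$ is the orthogonal projection onto a non-zero subspace of $\mathfrak v$. We set $\kappa=-1$ and $l=\operatorname{rank}\Pi$.
\item $F=D_{x_1}-t_1\|\Pi(V-V_1)\|^2/t$, where $x_1=(V_1,Z_1,t_1)$, $t_1\leq0$, and $\Pi$ is the orthogonal projection onto a subspace invariant under all $J_Z$. We set $\kappa=t_1$ and $l=m+1+\operatorname{rank}\Pi$.
\end{enumerate}

\begin{theorem}\label{thm:ext}
Let $F$ be of type \emph{(a)} or \emph{(b)}, and let $K$ be the value of the polynomial $tF$ at $x_0\in\mathfrak s$. If $K>4t_0\kappa$, then the volume of $\{D_{x_0}<c_0\}\cap\{F<c_1\}$ is finite and depends only on $c_0,c_1,t_0,\kappa,l,K$ and $m,n$.
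\end{theorem}
\begin{proof}
Let $P=t(\lambda_0D_{x_0}+\lambda_1F)$ with $\lambda_i>0$. Define $p(\sigma)$ as before, using $\kappa_0=\lambda_0t_0$, $\kappa_1=\lambda_1\kappa$, and $\lambda_0\lambda_1K$ in place of $K$. Put $\tau=1-4\kappa_1/\sigma$. As in Case (i) above, it suffices to show that small positive numbers $\sigma$ are admissible and
\[
I_P(\sigma)=C\,\tau^{(m+1-l)/2}(\sigma/4)^{-n/2}p(\sigma)^{-(m+1)/2}.
\]
For type (a), repeat the computation of Lemma \ref{lem:integral} with $\sqrt{\lambda_1}\Pi(V-V_1)$ in place of $\zeta_1$. No rotation is needed. The only change is that $\sigma/4-\kappa_1$ and $\sigma/4$ have multiplicities $l$ and $n-l$.

For type (b), we may assume $V_1=0$ by \eqref{eq:dist}. Let $\zeta_i\in\mathcal E$ represent $\lambda_iD_{x_i}$, so that $U_0=\sqrt{\lambda_0}V_0$ and $U_1=0$. Substitute
\[
\tilde t=t+\frac{\kappa_1}\sigma\|\Pi V\|^2,\qquad\tilde V=V+(\tau^{1/2}-1)\Pi V,\qquad\tilde U_0=U_0+(\tau^{-1/2}-1)\Pi U_0.
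\]
Then $P-\sigma t=\|\zeta_0\|^2+\|\zeta_1\|^2-\sigma\tilde t$ and $t+\frac14\|V\|^2=\tilde t+\frac14\|\tilde V\|^2$. Since $\Pi$ commutes with every $J_Z$, we also have $L_{U_0}V=L_{\tilde U_0}\tilde V$. Thus $\zeta_0,\zeta_1$ belong to $\mathcal E$ in the new coordinates too. Here $\beta$ and $\kappa_1$ are unchanged, while $\kappa_0$ increases by $\frac14(1-\tau^{-1})\|\Pi U_0\|^2$. This adds $-\kappa_1\|\Pi U_0\|^2$ to $\|\beta\|^2+(\kappa_0-\sigma/4)(\sigma-4\kappa_1)$, and the sum is $p(\sigma)$. Apply Lemma \ref{lem:integral}, noting that the substitution has Jacobian $\tau^{(l-m-1)/2}$.
\end{proof}

\begin{proposition}
The volume of the intersection of three geodesic balls with centers on a geodesic depends only on the radii and the distances of the centers if and only if $S$ is symmetric.
\end{proposition}
\begin{proof}
Symmetric Damek--Ricci spaces are two-point homogeneous, so they have this property. Conversely, assume the property, and let $\eta$ be a unit speed geodesic. For $a,\lambda>0$, the volumes of the sublevel sets of
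\[
d(\cdot,\eta(-a))^2+d(\cdot,\eta(a))^2+\lambda\,d(\cdot,\eta(0))^2
\]
do not depend on $\eta$. As $S$ is an Hadamard manifold, this function has a unique, non-degenerate minimum at $\eta(0)$. Small sublevel sets determine its Hessian determinant $\det(A_a+2\lambda\,\mathrm{Id})$, where $A_a$ is the Hessian of the first two terms. Hence the spectrum of $A_a=4\,\mathrm{Id}-\frac43a^2R_{\eta'(0)}+O(a^3)$ is independent of $\eta$, and so is the spectrum of the Jacobi operator $R_{\eta'(0)}$. A Damek--Ricci space with this Osserman property is symmetric \cite[Chapter 4]{BTV}.
\end{proof}

\section{A characterization of harmonic manifolds\label{sec:conv}}
In a Damek--Ricci space, every unit vector is an outer normal of a horoball, and of an overinflated ball of any prescribed tube radius \cite[Section 9]{CH1}. By Theorem \ref{thm:two}, the signed distance functions of either family satisfy the hypothesis of the next theorem. The theorem shows that, however overinflated spheres are defined on a Riemannian manifold, the volume property for a single tube radius forces harmonicity.

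\begin{theorem}\label{thm:conv}
Let $M$ be a connected Riemannian manifold of dimension $d\geq2$. Suppose that for each unit vector $u\in T_pM$, $p\in M$, there is a smooth function $f_u$ near $p$ with $f_u(p)=0$ and $\nabla f_u(p)=u$, such that
\[
\vol\big(B(x,\varepsilon)\cap\{f_u<c\}\big)=\Phi(\varepsilon,c,f_u(x))
\]
for all $c$, all $x$ near $p$, and all small $\varepsilon$, where $\Phi$ does not depend on $u$. Then $M$ is locally harmonic.
\end{theorem}
\begin{proof}
Taylor expansion in normal coordinates gives $\varepsilon^{-d}\int_{B(x,\varepsilon)}\varphi\sim\sum_j\varepsilon^jP_j\varphi(x)$ with differential operators $P_j$. Here $P_2$ is a linear combination of $\Delta$ and the scalar curvature with non-zero coefficients. Let $\mathcal A$ consist of the differential operators $P$ such that for every smooth germ $\phi$ at $0\in\mathbb R$, there is a smooth germ $\psi$ with $P(\phi\circ f_u)=\psi\circ f_u$ near $p$ for all $u$. This is an algebra, and it contains every $P_j$ by the hypothesis. The choice $\phi=1$ shows that the scalar curvature is constant, so $\Delta\in\mathcal A$.

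If $P\in\mathcal A$ has order at most $j$, then $P(f_u^j)(p)/j!$ is the value of its symbol of order $j$ at $u$. This symbol is therefore constant on the unit tangent bundle. It vanishes for odd $j$, and is the symbol of a constant multiple of $\Delta^{j/2}$ for even $j$. By induction, $\mathcal A=\mathbb R[\Delta]$.

We finish with a formal version of the mean value criterion of T.~J.~Willmore \cite{Wi}. Let $\Theta$ be the volume density in normal coordinates at $p$, and $r=d(p,\cdot)$. Suppose that the Taylor series of $\ln\Theta$ has a non-radial homogeneous term, and let $\Theta_i$ be the one of lowest degree $i$. Choose a homogeneous harmonic polynomial $Y$ of degree $l\geq1$ with $\int_{\mathbb S^{d-1}}Y\Theta_i\neq0$. The Euclidean Laplacian is surjective on polynomials. Hence, solving degree by degree and using Borel's lemma, we find a smooth function $\varphi=Y+O(r^{l+1})$ for which $\Delta\varphi$ vanishes to infinite order at $p$. Then $P_j\varphi(p)=0$ for all $j$, so $A(r)=\int_{\partial B(p,r)}\varphi$ vanishes to infinite order at $0$. On the other hand,
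\[
A'(r)=\int_{B(p,r)}\Delta\varphi+\int_{\partial B(p,r)}\varphi\Big(\frac{d-1}r+\partial_r\ln\Theta\Big)=i\,r^{d+l+i-2}\int_{\mathbb S^{d-1}}Y\Theta_i+O(r^{d+l+i-1}),
\]
because the radial terms contribute multiples of $A(r)$. This is a contradiction.

Thus the Taylor series of $\Theta$ is radial at every point. Its quadratic term shows that $M$ is Einstein. Einstein metrics are analytic in normal coordinates \cite{DK}, so $\Theta$ is radial near $p$.
\end{proof}

\section{Stability of the overinflated spheres\label{sec:stab}}
From now on, $\Omega$ is the open solid tube of radius $r$ about the focal variety $\mathcal F$ of $D_{x_0}$, where $t_0<0$, and $\Sigma=\partial\Omega$. By \eqref{eq:dist}, we may take $x_0=(0,0,-1)$. To simplify the formulae, we divide the metric by $4$, which does not affect the properties studied. The distance from $\mathcal F$ in the new metric is denoted by $s$, while $r$ keeps its original meaning. Thus $\Omega=\{s<s_0\}$ with $s_0=r/2$. Set
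\[
k=m+n,\qquad T=\tanh s_0,\qquad H(s)=k\tanh s+m\coth s,\qquad H_0=H(s_0).
\]
Define $\varrho\geq0$ by $\cosh^2s\,\sinh^2\varrho=\|V\|^2/(4t)$, and let $G(\varrho)=(n-1)\coth\varrho+m\tanh\varrho$. Since $n-1\geq m$, we have
\begin{equation}\label{eq:G}
G\geq k-1,\qquad\lim_{\varrho\to\infty}G(\varrho)=k-1.
\end{equation}
The functions $s,\varrho$ are smooth outside $\mathcal N=\mathcal F\cup\{V=0\}$, a union of two submanifolds of codimension at least $2$.

\begin{lemma}\label{lem:srho}
The map $(s,\varrho)$ is proper, and outside $\mathcal N$,
\[
\Delta s=H(s),\qquad\langle\nabla s,\nabla\varrho\rangle=0,\qquad\|\nabla\varrho\|=\frac1{\cosh s},\qquad\Delta\varrho=\frac{G(\varrho)}{\cosh^2s}.
\]
The image of the volume measure under $(s,\varrho)$ is a constant multiple of $\theta(s)\vartheta(\varrho)\id s\id\varrho$, where $\theta=\sinh^m\cosh^k$ and $\vartheta=\sinh^{n-1}\cosh^m$.
\end{lemma}
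\begin{proof}
Put $f=D_{x_0}/4=\sinh^2s$ and $g=\|V\|^2/(4t)$. Then $\cosh^2s\cosh^2\varrho=1+f+g=D_e/4$, which proves properness. By the formulae of \cite[Sections 6 and 8]{CH1}, each of the functions $h=f,\ g,\ f+g$ satisfies $\|\nabla h\|^2=4(h^2+h)$, and
\[
\Delta f=4(Q+1)f+2(m+1),\qquad\Delta g=4(Q+1)g+2n.
\]
Polarization gives $\langle\nabla f,\nabla g\rangle=4fg$. For $y=\sinh^2\varrho=g/(1+f)$, we obtain
\[
\langle\nabla y,\nabla f\rangle=0,\qquad(1+f)\|\nabla y\|^2=4(y^2+y),\qquad(1+f)\Delta y=2(k+1)y+2n.
\]
The four identities follow by the chain rule. The vector fields $\nabla s$ and $\cosh^2s\,\nabla\varrho$ project to $\partial_s$ and $\partial_\varrho$, and their divergences are $H=\theta'/\theta$ and $G=\vartheta'/\vartheta$. This yields the last statement.
\end{proof}

Consequently, $Y=\cosh s\,\nabla\varrho$ is a unit vector field tangent to the tubes, with $\Div Y=G(\varrho)/\cosh s$.

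\begin{proposition}
The focal variety $\mathcal F$ is calibrated, hence area-minimizing.
\end{proposition}
\begin{proof}
The submanifold $\mathcal F$ is diffeomorphic to $\mathbb R^n$ \cite[Section 7]{CH1}. As $s$ is smooth off $\mathcal F$, the normal exponential map is a diffeomorphism. By $\Delta s=H$, its Jacobian in polar coordinates is $\theta(s)$. The sectional curvature of the rescaled metric lies in $[-4,0]$, see \cite[Section 4.2]{BTV}. By Rauch's theorem, the restriction of this map to a normal space has Jacobian at most $(\sinh s\cosh s)^m$. The quotient of these two Jacobians is the $n$-dimensional Jacobian of the nearest point projection $\pi\colon S\to\mathcal F$, which is therefore at most $\cosh^{-n}s$. Thus the pull-back of the volume form of $\mathcal F$ by $\pi$ is a calibration.
\end{proof}

We call $\Sigma$ \emph{stable} if the second variation of $\text{area}-H_0\cdot\text{volume}$ is non-negative for all compactly supported variations.

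\begin{proposition}\label{prop:stable}
The hypersurface $\Sigma$ is stable if and only if $(k+1)T\geq2\sqrt m$.
\end{proposition}
\begin{proof}
By the Riccati equation, the second variation is $\int_\Sigma\big(\|\nabla u\|^2+H'(s_0)u^2\big)$. The divergence of $Y$ along $\Sigma$ equals $\Div Y$, since the integral curves of $\nabla s$ are geodesics orthogonal to $Y$. As in H.~P.~McKean's estimate \cite{MK}, integration by parts and \eqref{eq:G} give
\[
\frac{k-1}{\cosh s_0}\int_\Sigma u^2\leq-2\int_\Sigma u\langle\nabla u,Y\rangle\leq2\|u\|_{L^2}\|\nabla u\|_{L^2}.
\]
The singular set of $Y$ does not contribute, having codimension $n\geq2$ in $\Sigma$. So the bottom of the spectrum of $\Sigma$ is at least $(k-1)^2/(4\cosh^2s_0)$. The functions $e^{-(k-1)\varrho/2}\chi(\varrho/j)$, where $0\neq\chi\in\mathcal C_c^\infty(1,2)$ and $j\to\infty$, show by Lemma \ref{lem:srho} that equality holds. Adding $H'(s_0)$, we obtain the criterion
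\[
\frac{(k+1)^2}{4\cosh^2s_0}-\frac m{\sinh^2s_0}\geq0.\qedhere
\]
\end{proof}

\section{Isoperimetric overinflated spheres\label{sec:iso}}
A \emph{competitor} is a set $\Omega'$ of locally finite perimeter such that $\Omega\triangle\Omega'$ is relatively compact in a bounded open set $O$. We call $\Omega$ \emph{isoperimetric} if $\Per(\Omega',O)\geq\Per(\Omega,O)$ for all competitors with $\vol(\Omega'\cap O)=\vol(\Omega\cap O)$.

Consider the initial value problem
\begin{equation}\label{eq:ODE}
a'+Ha-\frac{k-1}{\cosh s}\sqrt{1-a^2}=H_0,\qquad a(0)=0.
\end{equation}
It is equivalent to $\theta(s)a(s)=\int_0^s\theta\,\big(H_0+(k-1)\sqrt{1-a^2}/\cosh\big)$, so it has a unique $\mathcal C^1$ solution near $0$ by the contraction principle. The solution is positive for $s>0$ and can be continued as long as $a<1$.

\begin{theorem}\label{thm:iso}
If $m\geq3$, then the tube $\Omega$ of radius $r$ is isoperimetric if and only if
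\begin{equation}\label{eq:threshold}
\tanh\frac r2\geq\max\left\{\frac m{m+n},\ \frac{2\sqrt m}{m+n+1}\right\}.
\end{equation}
If $m\in\{1,2\}$, then $\Omega$ is isoperimetric if and only if \eqref{eq:threshold} holds and the solution of \eqref{eq:ODE} reaches the value $1$ in $(0,r/2]$. Both conditions hold if $(m+n)\tanh(r/2)\geq4$.
\end{theorem}

The inequality $kT\geq m$ is equivalent to $H_0\leq k+m$, and $k+m$ is the trace of the shape operator of the horospheres. Since $k\geq2m+1$, the maximum in \eqref{eq:threshold} is its first term for $m\geq4$ and its second term for $m\leq3$.

We begin by removing the constraint. For a competitor $\Omega'$, put
\[
\mathcal J(\Omega')=\Per(\Omega',O)-\Per(\Omega,O)-H_0\big(\vol(\Omega'\cap O)-\vol(\Omega\cap O)\big).
\]

\begin{lemma}\label{lem:J}
The tube $\Omega$ is isoperimetric if and only if $\mathcal J\geq0$ for all competitors.
\end{lemma}
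\begin{proof}
Sufficiency is trivial. Suppose $\mathcal J(\Omega')<0$, and fix a non-negative $0\neq\chi\in\mathcal C_c^\infty(0,1)$. For large $j$, replace the part of $\Omega'$ in $\{j<\varrho<j+1\}$ by $\{s<s_0+u(\varrho)\}$, where $u=\varepsilon_j\chi(\varrho-j)$. By Lemma \ref{lem:srho}, the volume constraint can be satisfied with $\varepsilon_j=O(1/\vartheta(j))$. The change of $\mathcal J$ is a constant multiple of
\[
\int\bigg(\theta(s_0+u)\sqrt{1+\frac{u'^2}{\cosh^2(s_0+u)}}-\theta(s_0)-H_0\int_{s_0}^{s_0+u}\theta\bigg)\vartheta\id\varrho.
\]
As $\theta'(s_0)=H_0\theta(s_0)$, this is $O(\varepsilon_j^2\vartheta(j))$ and tends to $0$. Hence $\Omega$ is not isoperimetric.
\end{proof}

For a function $a\colon[0,\infty)\to[-1,1]$, write
\[
b=\sgn(s-s_0)\sqrt{1-a^2},\qquad\Lambda=a'+Ha+\frac{(k-1)b}{\cosh s},\qquad X=a(s)\nabla s+b(s)Y.
\]

\begin{lemma}\label{lem:cal}
Suppose that $a$ is continuous and piecewise $\mathcal C^1$, $a(0)=0$, $a(s_0)=1$, and $(s-s_0)(\Lambda-H_0)\geq0$. Then $\mathcal J\geq0$ for all competitors.
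\end{lemma}
\begin{proof}
Outside $\mathcal N$, the field $X$ is continuous, has length $1$, and is the outer normal along $\Sigma$. Since $Y$ is tangent to the level sets of $s$, the distributional divergence of $X$ there is
\begin{equation}\label{eq:divX}
\Div X=\Lambda+\frac{b\,(G-k+1)}{\cosh s},
\end{equation}
which is locally integrable on $S$. By \eqref{eq:G}, $\Div X\leq H_0$ in $\Omega$ and $\Div X\geq H_0$ outside $\Omega$. Choose cut-off functions $0\leq\chi_j\leq1$ vanishing near $\mathcal N$, with $\chi_j\to1$ off $\mathcal N$ and $\int_O\|\nabla\chi_j\|\to0$. Apply the divergence theorem to $\chi_jX$ and let $j\to\infty$. As $\Sigma\cap\mathcal N$ has zero area, we get
\[
\mathcal J(\Omega')\geq\int(\mathbf 1_{\Omega'}-\mathbf 1_\Omega)(\Div X-H_0)\geq0.\qedhere
\]
\end{proof}

The key step is the construction of $a$.

\begin{lemma}\label{lem:profile}
Assume \eqref{eq:threshold}. Then a function $a$ with the properties required in Lemma \ref{lem:cal} exists
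\begin{enumerate}[label=\emph{(\roman*)}]
\item on $[s_0,\infty)$ for every $m\geq1$;
\item on $[0,s_0]$ if $m\geq3$ or $kT\geq4$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\mu=\sqrt m$, $c=\mu-1$, and $\tau=e^{-2s_0}=(1-T)/(1+T)$. The assumption says that
\[
kT-m\geq0\qquad\text{and}\qquad\varepsilon:=(k+1)T-2\mu\geq0.
\]
Let $x=\sinh s$. We look for $a$ and $b$ in the form
\[
a=\frac{p+xq}{\cosh s},\qquad b=\frac{q-xp}{\cosh s},\qquad p=\frac{2E}{E^2+1},\qquad q=\frac{E^2-1}{E^2+1},
\]
with a function $E$ of $x$. Then $a^2+b^2=1$, and substitution gives
\[
\Lambda=(k+m)q+\frac{mp}x+\frac{\mathrm dp}{\mathrm dx}+x\frac{\mathrm dq}{\mathrm dx}=(k+m)q+\frac{mp}x-\frac{2(q-xp)}{E^2+1}\frac{\mathrm dE}{\mathrm dx}.
\]
We specify $E$ by setting $E=e^{s_0}z$ and $x=y(z)\sinh s_0$, where $y$ is increasing and $y(1)=1$. Then $a(s_0)=1$, and
\[
q=\frac{z^2-\tau}{z^2+\tau},\qquad\frac px=\frac{4\tau z}{(1-\tau)(z^2+\tau)y},\qquad q-xp=\frac{B}{z^2+\tau},\qquad\frac{\mathrm dE}{\mathrm dx}=\frac2{(1-\tau)y'},
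\]
where $B=z^2-\tau-(1-\tau)zy$. Consequently,
\begin{equation}\label{eq:Psi}
\Psi:=\frac{(1-\tau)(z^2+\tau)}{4\tau}(\Lambda-H_0)=\frac{kT-m}2(z^2-1)+m\Big(\frac zy-1\Big)-\frac B{(z^2+\tau)y'}.
\end{equation}
We have to choose $y$ so that $(z-1)B\geq0$ and $(z-1)\Psi\geq0$.

\noindent\textbf{Case (i):} For $z\geq1$, take $y=(z+c)/\mu$. Then $\mu B=(z-1)((c+\tau)z+\mu\tau)\geq0$, and \eqref{eq:Psi} gives
\begin{equation}\label{eq:out}
\frac{z+c}{z-1}\Psi=\frac{kT-m}2(z+1)(z+c)+mc-R(z),
\end{equation}
where
\[
R(z)=\frac{(z+c)((c+\tau)z+\mu\tau)}{z^2+\tau}=c+\tau+\frac{(c^2+c\tau+\mu\tau)z+\tau(c^2-\tau)}{z^2+\tau}.
\]
At $z=1$, the right hand side of \eqref{eq:out} is $\mu\varepsilon\geq0$. For $z\geq1$, the function $z/(z^2+\tau)$ decreases, and $(z^2+\tau)^2\geq4\tau z$. Moreover, $\tau-c^2\leq1-T-c^2=kT-m-\varepsilon$. Therefore
\[
R'(z)\leq\frac{2\tau z}{(z^2+\tau)^2}(\tau-c^2)\leq\frac{kT-m}2.
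\]
So the right hand side of \eqref{eq:out} is non-decreasing, and $\Psi\geq0$.

\noindent\textbf{Case (ii):} For $0\leq z\leq1$, take $y=\mu z/(1+cz)$. Then $a$ is smooth on $[0,s_0]$ and $a(0)=0$. In terms of $w=1/z\geq1$, we have $y=\mu/(w+c)$, $y'=y^2w^2/\mu$, and
\[
\mu w^2B/y=-(w-1)(c+\mu\tau w+\tau w^2)\leq0.
\]
Now \eqref{eq:Psi} gives
\begin{equation}\label{eq:in}
-\frac{w^2}{w-1}\Psi=\frac{kT-m}2(w+1)+\mu cw-\frac{w+c}\mu\,g(w),\qquad g(w)=\frac{c+\mu\tau w+\tau w^2}{1+\tau w^2}.
\end{equation}
Here $g(1)=\mu-T$. Using $(w+c)/\mu\leq w$ and $\sqrt\tau(1+T)=\sqrt{1-T^2}\leq1$, we find
\[
\frac{w+c}\mu\cdot\frac{g(w)-g(1)}{w-1}=\frac{w+c}\mu\cdot\frac{\tau\big(1+T+(T-c)w\big)}{1+\tau w^2}\leq\frac12+(T-c)_+.
\]
Thus the right hand side of the first equation in \eqref{eq:in} is at least $\varepsilon+(w-1)N$, where
\[
N=\frac{kT+m-3}2-\mu+\frac T\mu-(T-c)_+.
\]
Since $T/\mu\geq(T-c)_+$, we have $2N\geq kT-4+c^2$. Hence $N\geq0$ if $kT\geq4$, which covers all $m\geq4$. If $m=3$ and $kT<4$, then $T<4/7<c$, and $N=\varepsilon/2+T(1/\sqrt3-1/2)\geq0$. In all cases, $\Psi\leq0$.
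\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iso}]
Assume \eqref{eq:threshold}. If $m\geq3$ or $kT\geq4$, then $\Omega$ is isoperimetric by Lemmas \ref{lem:cal} and \ref{lem:profile}. Suppose next that the solution of \eqref{eq:ODE} first reaches $1$ at $s_1\leq s_0$. Then $H_0-H(s_1)=a'(s_1)\geq0$. As $H$ is a convex function of $\tanh s$, we have $H\leq H_0$ on $[s_1,s_0]$. Continue $a$ by the constant $1$ on this interval, and by Lemma \ref{lem:profile} (i) beyond $s_0$. Lemma \ref{lem:cal} applies again.

Conversely, let $\Omega$ be isoperimetric, so that $\mathcal J\geq0$ by Lemma \ref{lem:J}. Then $\Sigma$ is stable, and $(k+1)T\geq2\sqrt m$ by Proposition \ref{prop:stable}. The complement of $\bar\Omega$ contains arbitrarily large geodesic balls, and their ratio of area to volume tends to $k+m$. Adding such a ball to $\Omega$ shows that $H_0\leq k+m$. This proves \eqref{eq:threshold}.

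Finally, suppose that the solution of \eqref{eq:ODE} satisfies $a<1$ on $[0,s_0]$, and let $X$ be the corresponding vector field on $\bar\Omega$, with $b=-\sqrt{1-a^2}$. Define the bounded sets
\[
C_j=\{s<s_0,\ \varrho\leq j+\phi(s)\},\qquad\phi(s)=\int_0^s\frac{a(\sigma)\id\sigma}{\cosh\sigma\,\sqrt{1-a(\sigma)^2}}.
\]
Let $A_j$ and $A_j'$ be the areas of $\Sigma\cap\partial C_j$ and $\Omega\cap\partial C_j$. Along the second part, the outer unit normal of $C_j$ is $-X$. Hence $\int_{C_j}\Div X=a(s_0)A_j-A_j'$, and
\[
\mathcal J(\Omega\setminus C_j)=A_j'-A_j+H_0\vol(C_j)=-\big(1-a(s_0)\big)A_j+\int_{C_j}(H_0-\Div X).
\]
By \eqref{eq:divX}, the last integrand lies between $0$ and $G(\varrho)-k+1$. Lemma \ref{lem:srho} and \eqref{eq:G} show that the integral is $o(A_j)$ as $j\to\infty$. Thus $\mathcal J(\Omega\setminus C_j)<0$ for large $j$, a contradiction.

For $m\leq2$, the inequality $kT\geq4$ implies \eqref{eq:threshold}, so the last sentence of the theorem follows from the two implications just proved.
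\end{proof}

\begin{thebibliography}{99}
\bibitem{BTV} J.~Berndt, F.~Tricerri, and L.~Vanhecke, \emph{Generalized Heisenberg groups and Damek--Ricci harmonic spaces}, Lecture Notes in Math.\ 1598, Springer, 1995.
\bibitem{CR} E.~T.~Copson and H.~S.~Ruse, Harmonic Riemannian spaces, \emph{Proc.\ Roy.\ Soc.\ Edinburgh} 60 (1940), 117--133.
\bibitem{CH3} B.~Csik\'os and M.~Horv\'ath, On the volume of the intersection of two geodesic balls, \emph{Differential Geom.\ Appl.} 29 (2011), 567--576.
\bibitem{CH4} B.~Csik\'os and M.~Horv\'ath, A characterization of harmonic spaces, \emph{J.\ Differential Geom.} 90 (2012), 383--389.
\bibitem{CH1} B.~Csik\'os and M.~Horv\'ath, Sphere-like isoparametric hypersurfaces in Damek--Ricci spaces, \emph{J.\ Inst.\ Math.\ Jussieu}; arXiv:2401.00838.
\bibitem{CH2} B.~Csik\'os and M.~Horv\'ath, Classification of certain rational isoparametric functions on Damek--Ricci spaces, arXiv:2505.10608.
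\bibitem{DR} E.~Damek and F.~Ricci, A class of nonsymmetric harmonic Riemannian spaces, \emph{Bull.\ Amer.\ Math.\ Soc.} 27 (1992), 139--142.
\bibitem{DP} G.~De Philippis and E.~Paolini, A short proof of the minimality of Simons cone, \emph{Rend.\ Semin.\ Mat.\ Univ.\ Padova} 121 (2009), 233--241.
\bibitem{DK} D.~M.~DeTurck and J.~L.~Kazdan, Some regularity theorems in Riemannian geometry, \emph{Ann.\ Sci.\ \'Ecole Norm.\ Sup.} (4) 14 (1981), 249--260.
\bibitem{DD} J.~C.~D\'iaz-Ramos and M.~Dom\'inguez-V\'azquez, Isoparametric hypersurfaces in Damek--Ricci spaces, \emph{Adv.\ Math.} 239 (2013), 1--17.
\bibitem{FK} M.~Flensted-Jensen and T.~Koornwinder, The convolution structure for Jacobi function expansions, \emph{Ark.\ Mat.} 11 (1973), 245--262.
\bibitem{Ka} D.~Kalaj, The Gromov--Ros conjecture for rank-one symmetric spaces of noncompact type, arXiv:2607.20055.
\bibitem{KP} S.~Kim and J.~H.~Park, Two theorems on the intersections of horospheres in asymptotically harmonic spaces, \emph{Ann.\ Mat.\ Pura Appl.} (2023).
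\bibitem{MK} H.~P.~McKean, An upper bound to the spectrum of $\Delta$ on a manifold of negative curvature, \emph{J.\ Differential Geom.} 4 (1970), 359--366.
\bibitem{Sz} Z.~I.~Szab\'o, The Lichnerowicz conjecture on harmonic manifolds, \emph{J.\ Differential Geom.} 31 (1990), 1--28.
\bibitem{ZW} Z.~Wang, Finite index constant mean curvature hypersurfaces in space forms of dimension at most seven, arXiv:2609.19120.
\bibitem{Wi} T.~J.~Willmore, Mean value theorems in harmonic Riemannian spaces, \emph{J.\ London Math.\ Soc.} 25 (1950), 54--57.
\end{thebibliography}
\end{document}
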